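\documentclass[letterpaper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\SRev}{\mathrm{SRev}}
\newcommand{\BRev}{\mathrm{BRev}}
\newcommand{\MonRev}{\mathrm{MonRev}}
\newcommand{\dist}{\operatorname{dist}}

\title{Selling by Relative Values:\\ Tight Revenue Bounds for Monotonic Mechanisms\\ and Small Menus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I study how much a seller of $k$ goods can gain from complex mechanisms when the buyer's additive values are correlated. A mechanism is monotonic if a buyer with higher values never pays less. I show that the largest factor by which such mechanisms can outperform selling separately is $\Theta(k/\log k)$, and that deterministic mechanisms attain it. This settles a question of Ben Moshe, Hart and Nisan, whose bounds were $\Omega(\log k)$ and $k$. I also show that the largest factor by which a menu with $m$ entries can outperform bundling is $\Theta(m^{(k-1)/(k+1)})$. For two goods, this determines the exponent that Hart and Nisan placed between $1/7$ and $1$. Both results come from treating a selling mechanism as a sequence of menus without transfers, one for each price.
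\end{abstract}

\section{Introduction}

A seller of one good can do no better than to post a price, and she earns more when the buyer's value rises. With several goods, both properties fail. The optimal mechanism may list infinitely many lotteries, and it may collect less from a buyer whose values have all gone up \citep{HR}. When values are independent across goods, these complications are worth only a constant factor in revenue \citep{BILW}. When values are correlated, they can be worth an unbounded factor \citep{BCKW,HN19}.

A seller may nevertheless want to rule them out. She may require that payments increase with values, so that underestimating demand can never hurt her. She may also be limited in the number of offers she can display. It is then natural to ask how much she can still gain over the two simplest methods, which are pricing each good separately and pricing the grand bundle. \citet{BHN} and \citet{HN19} study these two restrictions, and in each case they leave a wide gap between the upper and lower bounds.

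I close both gaps, and describe the argument in terms borrowed from allocation without money. \citet{Tok} separates an agent's \emph{absolute} values, which describe how much he wants the goods, from his \emph{relative} values, which describe how he compares them. A menu without transfers responds only to the latter, but it can still target agents with high absolute values when the two are statistically related. A seller is in a similar position. Among buyers with the same relative values, she cannot improve on a posted price. Any large gain must therefore come from using relative values to predict absolute ones. I accordingly represent a mechanism as a \emph{ladder} of increasingly generous menus without transfers, in which the buyer pays only for the rung he reaches. Restrictions on the mechanism then become restrictions on the shape of the ladder.

I prove three bounds, each tight up to an absolute constant. First, the largest advantage of monotonic mechanisms over selling separately is of order $k/\log k$. Thus, the linear upper bound of \citet{BHN} can be improved, but only by a logarithm, and their logarithmic lower bound is exponentially too small. The mechanism attaining the bound is deterministic: the buyer pays for a rung and then takes any set of goods that is independent in the matroid attached to it.

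Second, this advantage requires treating the goods asymmetrically. If the price of a set depends only on its size, the largest advantage is of order $\log k$. This improves the $O(\log^2 k)$ bound of \citet{BHN}.

Third, the largest advantage of a menu with $m$ entries over bundling is of order $m^{(k-1)/(k+1)}$, with constants that do not depend on $k$. For two goods the answer is $m^{1/3}$, whereas \citet{HN19} give a lower bound of order $m^{1/7}$ and an upper bound of $m$. The same argument determines the largest advantage of unrestricted mechanisms over bundling when the buyer's total value has a bounded range.

Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:ex} gives two examples, and Section~\ref{sec:abs} develops the correspondence between mechanisms and ladders. Sections~\ref{sec:mon} and~\ref{sec:menu} state the results, which I discuss in Section~\ref{sec:disc}. Section~\ref{sec:proof} proves the bound for monotonic mechanisms. All remaining proofs are in the appendix.

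\section{Related literature}\label{sec:lit}

This paper belongs to the literature comparing simple and optimal ways of selling several goods to one buyer. \citet{HN17} began the comparison for independent values, and \citet{BILW} showed that the better of separate and bundled selling is then within a constant factor of optimal. Recent work on that case includes \citet{GH} and \citet{Huang}. For correlated values, \citet{BCKW} and \citet{HN19} construct unbounded gaps by attaching rapidly growing scales to a sequence of directions. \citet{PSW} show that every unbounded gap gives rise to such a sequence. Lemmas~\ref{lem:ladder} and~\ref{lem:classes} below are versions of these two arguments. What is new here is the determination of how far a ladder can climb under each restriction.

The closest paper is \citet{BHN}. Building on the examples of \citet{HR}, they prove that monotonic mechanisms earn at most $k$ times the revenue of separate selling, and at most $k$ times that of bundling. The second bound has the right order. For the first, their lower bound is logarithmic and they leave the gap open. They also prove logarithmic or polylogarithmic upper bounds for natural subclasses, including mechanisms whose \emph{allocations} increase with values. Similarly, \citet{CTT} obtain a logarithmic bound when the buyer may purchase repeatedly. Theorem~\ref{thm:mon} shows that monotonicity of payments is a far weaker restriction than these. For both monotonic mechanisms and small menus, the bounds quoted in the introduction are the best earlier ones that I know.

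Finally, my framing parallels the treatment of screening without transfers in \citet{Tok}. He studies welfare under supply constraints and does not consider revenue. I take from him the language of absolute and relative values. He also describes a menu by a monotone sublinear utility function, and uses correlation between the two kinds of values for targeting. The combinatorial tools come from coding theory and matroid theory, and I credit them at the end of Section~\ref{sec:proof}.

\section{Model}\label{sec:model}

A seller offers $k\ge2$ goods to one risk-neutral buyer with additive values. The buyer's value vector $X$ has an arbitrary distribution on $\R^k_+$. A \emph{mechanism} is a pair of Borel maps, an allocation $q:\R^k_+\to[0,1]^k$ and a payment $s:\R^k_+\to\R_+$, such that
\begin{align}
x\cdot q(x)-s(x)&\ge x\cdot q(y)-s(y)\quad\text{for all }x,y,\tag{IC}\\
x\cdot q(x)-s(x)&\ge0\quad\text{for all }x.\tag{IR}
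\end{align}
Its revenue is $\E[s(X)]$. It is \emph{deterministic} if $q$ takes values in $\{0,1\}^k$, and \emph{monotonic} if
\begin{equation}
s(x)\le s(y)\quad\text{whenever }x\le y\text{ coordinatewise}.\tag{M}
\end{equation}
Its \emph{menu size} is the number of distinct pairs $(q(x),s(x))$ other than $(0,0)$.

I write $\Rev(X)$, $\MonRev(X)$ and $\Rev_{[m]}(X)$ for the supremum of revenue over all mechanisms, over monotonic mechanisms, and over mechanisms of menu size at most $m$. The benchmarks are the revenues from selling separately and from bundling:
\[
\SRev(X):=\sum_{i=1}^k\sup_{p>0}\,p\,\Prb(X_i\ge p),
\qquad
\BRev(X):=\sup_{p>0}\,p\,\Prb(\|X\|_1\ge p).
\]
Suprema of ratios are taken over distributions for which the denominator is positive and finite. All constants hidden in $\Theta(\cdot)$ are absolute.

\subsection{Discussion of the model}

Condition (M) concerns payments only. A buyer whose values rise may switch to entirely different goods, provided he pays no less. The condition guarantees that the revenue of the mechanism cannot fall when the distribution of values shifts upward in the sense of stochastic dominance. Both benchmarks satisfy it, but even very small menus can violate it. If the buyer may take either good $1$ at price $1$ or good $2$ at price $2$, then type $(0,3)$ pays $2$ while type $(3,3)$ pays $1$.

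In my constructions, an indifferent buyer picks the more expensive option. The upper bounds hold however ties are broken.

\section{Examples}\label{sec:ex}

Two examples show where the seller's gains come from and how they can be increased.

\begin{example}\label{ex:sym}
For $t=1,\dots,k$, with probability $2^{-t}$ the buyer values each good in a uniformly random set of $t$ goods at $2^{t-1}/t$, and the others at zero. With the remaining probability he values nothing. The seller offers any $t$ goods at the price $2^{t-1}/t$.
\end{example}

A buyer who values exactly $t$ goods is willing to pay for all of them, so revenue is at least $\frac12\sum_{t\le k}1/t$. Selling separately earns at most $2/k$ per good, and hence at most $2$ in total. The seller gains a factor of order $\log k$ because the number of goods a buyer likes reveals his scale. The mechanism is monotonic, since the benefit of moving from $t-1$ goods to $t$ goods is the buyer's $t$-th highest value, which increases with his values.

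The weakness of this mechanism is that it uses each number of goods only once. A buyer who likes $t$ goods can be charged only a $1/t$ share of his total value. To do better, the seller must charge buyers who like equally many goods at different scales, according to \emph{which} goods they like.

\begin{example}\label{ex:square}
Four goods are arranged in a square. The seller offers three options at increasing prices:
\[
\{\text{any one good}\},\qquad\{\text{one good from each column}\},\qquad\{\text{any three goods}\}.
\]
\end{example}

The benefit of moving from the first option to the second is the smaller of the two column maxima. The benefit of moving from the second to the third is the larger of the two column minima. Both increase with the buyer's values, so the mechanism is again monotonic. But now a buyer who likes one row gains only from the first move, while a buyer who likes one column gains only from the second. The seller can therefore charge them at unrelated scales. Theorem~\ref{thm:mon} rests on a version of this example with nearly $k$ partitions of the goods in place of rows and columns.

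\section{Absolute and relative values}\label{sec:abs}

Let $\Gamma:=\{\theta\in\R^k_+:\sum_i\theta_i=1\}$. Every nonzero type can be written as $x=\|x\|_1\theta$, with absolute value $\|x\|_1$ and relative values $\theta\in\Gamma$. A \emph{menu without transfers} is a compact set $K\subseteq[0,1]^k$ that contains $0$. A buyer who chooses freely from it obtains
\[
h_K(x):=\max_{q\in K}x\cdot q.
\]
This function is convex, non-decreasing and homogeneous of degree one. In particular, the buyer's choice from $K$ depends only on his relative values.

\begin{definition}
A \textbf{ladder} is a sequence $K_0\subseteq K_1\subseteq\dots\subseteq K_T$ of menus without transfers. Writing $h_t:=h_{K_t}$, its $t$-th \textbf{increment} is the function $h_t-h_{t-1}$. The ladder is \textbf{monotone} if every increment is non-decreasing on $\R^k_+$.
\end{definition}

Given a ladder of finite sets and prices $0=p_0\le p_1\le\dots\le p_T$, the associated \emph{ladder mechanism} assigns type $x$ the largest rung $t$ that maximizes $h_t(x)-p_t$. He pays $p_t$ and receives a favorite allocation in $K_t$. This mechanism satisfies (IC) and (IR). The first lemma says that the seller can collect the increments of the ladder, provided that relative values predict absolute values in the right way.

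\begin{lemma}\label{lem:ladder}
Fix a ladder of finite sets. For $t=1,\dots,T$, let $\Theta_t$ be a random element of $\Gamma$ such that $h_t(\Theta_t)-h_{t-1}(\Theta_t)\ge\gamma_t>0$ almost surely, and suppose that the prices $p_t:=2^{t-1}\gamma_t$ are non-decreasing. Let $X=2^{t-1}\Theta_t$ with probability $2^{-t}$, and $X=0$ with the remaining probability. Then $\BRev(X)\le1$, and the ladder mechanism earns at least $\frac12\sum_t\gamma_t$. If the ladder is monotone, the mechanism is monotonic.
\end{lemma}

Conversely, every mechanism gives rise to a ladder once its options are sorted by price.

\begin{lemma}\label{lem:classes}
Suppose each type picks a best allocation--price pair from a set that contains $(0,0)$. For $\ell\in\mathbb Z$, let $K_\ell$ be the closure of the set of allocations offered at a price below $2^\ell$. If type $x$ pays an amount in $[2^\ell,2^{\ell+1})$, then
\[
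h_{\ell+1}(x)-h_{\ell-1}(x)\ge2^{\ell-1}.
\]
\end{lemma}

The last lemma limits what can be collected from buyers who share the same relative values. It is a form of the optimality of posted prices for one good \citep{Mye}.

\begin{lemma}\label{lem:ray}
For every mechanism and every $d\in\R^k_+$,
\[
\int_0^\infty\frac{s(zd)}{z^2}\,dz\le\|d\|_1.
\]
\end{lemma}

\section{Monotonic mechanisms}\label{sec:mon}

I can now state the main result.

\begin{theorem}\label{thm:mon}
There is an absolute constant $c>0$ such that the following hold for every $k\ge2$.
\begin{enumerate}
\item[(i)] Every $X$ satisfies
\[
\MonRev(X)\le72\,\frac{k}{\ln k}\,\SRev(X).
\]
\item[(ii)] There are a finitely supported $X\ne0$ and a deterministic monotonic mechanism whose revenue is at least
\[
c\,\frac{k}{\ln k}\,\max\{\SRev(X),\BRev(X)\}.
\]
\end{enumerate}
\end{theorem}

To see where the rate comes from, suppose that each buyer likes one \emph{block} of $\sigma$ goods, and that the blocks served at rung $t$ form a partition of the goods. In a monotone ladder, any increment that benefits such a buyer must also benefit the least picky buyer, who values all goods equally. That buyer can receive at most $k$ units in total. The increments therefore add up to at most $k$ units, each of which is worth a $1/\sigma$ share of a block. This bounds the seller's advantage by about $k/\sigma$, and so she would like the blocks to be small.

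Small blocks create a different problem. If $\sigma$ is much smaller than $\log k$, then a small random set of goods is likely to contain a block of any given partition. A buyer who likes only this set must benefit from most increments, although he can receive far fewer than $k$ units. The two constraints balance when $\sigma$ is of order $\log k$. Part~(i) extends this reasoning to arbitrary values, and part~(ii) shows that there is no further obstacle.

The construction also gives the right answer when the range of values is limited.

\begin{corollary}\label{cor:mon}
Let $H\ge2$. Over all $X$ whose coordinates lie in $\{0\}\cup[1,H]$,
\[
\sup_X\frac{\MonRev(X)}{\SRev(X)}=\Theta\Bigl(\min\Bigl\{\ln H,\ \frac{k}{\ln k}\Bigr\}\Bigr).
\]
\end{corollary}

On this domain, even the buyer's entire surplus is at most $(1+\ln H)\SRev(X)$. Thus, unless the range is nearly exponential in $k$, monotonicity does not reduce the order of the seller's largest possible advantage at all.

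\subsection{Why is asymmetry needed?}

Call a mechanism \emph{symmetric deterministic} if the buyer picks a best set from a price list in which the price of a set depends only on its size. Such mechanisms are monotonic \citep{HR}. Example~\ref{ex:sym} shows that they can outperform separate selling by a factor of order $\log k$, and this is the most they can do.

\begin{proposition}\label{prop:sym}
For every $X$, every symmetric deterministic mechanism earns at most $48\ln(k+1)\,\SRev(X)$.
\end{proposition}

Intuitively, such a mechanism can respond only to how many goods a buyer likes, and there are only about $\log k$ orders of magnitude for that number. The mechanism of Theorem~\ref{thm:mon} instead keeps the number fixed and responds to the identity of the goods.

\section{Small menus}\label{sec:menu}

I now drop monotonicity and restrict the menu size. In this case the only constraint on the ladder is the number of its rungs. Define the \emph{height} of rung $t$ by
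\[
g_t:=\max_{\theta\in\Gamma}\bigl(h_t(\theta)-h_{t-1}(\theta)\bigr)\in[0,1].
\]

\begin{proposition}\label{prop:height}
Every ladder $K_0\subseteq\dots\subseteq K_T$ satisfies
\[
\sum_{t=1}^Tg_t\le1024\,T^{\frac{k-1}{k+1}}.
\]
Conversely, for every $T\ge1$ there is a ladder that starts at $K_0=\{0\}$, adds one allocation at each rung, and has $g_t\ge T^{-2/(k+1)}/400$ for every $t$.
\end{proposition}

The exponent has a geometric explanation. On a curved surface of allocations, two points at distance $\sqrt g$ are each preferred to the other, by a margin of order $g$, by some buyer. The surface has dimension $k-1$, so it holds about $g^{-(k-1)/2}$ such points. The seller can then move the surface outward by $g$ and start again, which she can do about $1/g$ times. This yields about $g^{-(k+1)/2}$ rungs of height $g$. A volume argument shows that no ladder has substantially more.

Combining the proposition with Lemmas~\ref{lem:ladder} and~\ref{lem:classes} gives the following result.

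\begin{theorem}\label{thm:menu}
For all $k\ge2$ and $m\ge1$,
\[
\frac1{800}\,m^{\frac{k-1}{k+1}}\ \le\ \sup_X\frac{\Rev_{[m]}(X)}{\BRev(X)}\ \le\ 8192\,m^{\frac{k-1}{k+1}}.
\]
\end{theorem}

Since the constants do not depend on $k$, the theorem covers every regime. The advantage is of order $m^{1/3}$ for two goods and $m^{1/2}$ for three, and it is linear in $m$ as long as $m\le2^k$. The upper bound uses only the number of price scales, and so it also applies to unrestricted mechanisms on bounded domains.

\begin{corollary}\label{cor:menu}
Let $H\ge2$. Over all $X$ such that $\|X\|_1\in\{0\}\cup[1,H]$,
\[
\sup_X\frac{\Rev(X)}{\BRev(X)}=\Theta\Bigl((\ln H)^{\frac{k-1}{k+1}}\Bigr).
\]
\end{corollary}

\section{Discussion}\label{sec:disc}

\paragraph{Implications for simple mechanisms.}
One might hope that the large gains from complex mechanisms depend on lotteries or on payments that fall as values rise, and that excluding both would leave separate prices nearly optimal. Theorem~\ref{thm:mon} rules this out. Its mechanism is deterministic and monotonic, and it has a plain description: the buyer purchases a tier, and each tier permits more combinations of goods than the one below. A polylogarithmic guarantee for separate prices therefore requires a further restriction, such as symmetry or the possibility of repeated purchases.

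These are worst-case statements. The distributions attaining the bounds have heavy tails, and their relative values reveal a great deal about their absolute values. Corollaries~\ref{cor:mon} and~\ref{cor:menu} show how the gains shrink when the range of values is limited.

\paragraph{Future directions.}
I determine each ratio only up to an absolute constant, and I have not tried to optimize the constants. The partitions behind Theorem~\ref{thm:mon} are chosen at random, and I do not give an efficient procedure for the buyer's choice. It would be useful to know whether an explicit and efficiently computable ladder attains the same rate. Another question is how much monotonic mechanisms can gain when values are only mildly correlated.

\section{Proof of Theorem \ref{thm:mon}}\label{sec:proof}

The first three steps prove part~(i), and the next four prove part~(ii). The supporting lemmas are proved in the appendix.

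\paragraph{Equalizing the goods.}
Fix a monotonic mechanism. Let $r_i:=\sup_pp\,\Prb(X_i\ge p)$ and $R:=\sum_ir_i=\SRev(X)$. If $R=0$, then $X=0$ almost surely and revenue is zero, so I may assume that $0<R<\infty$. Define
\[
w_i:=1+\frac{kr_i}{R},\qquad Y_i:=\frac{X_i}{w_i},\qquad\tilde s(y):=s(w_1y_1,\dots,w_ky_k).
\]
Then $\sum_iw_i=2k$, the function $\tilde s$ is non-decreasing, and $\tilde s(Y)=s(X)$. Moreover,
\begin{equation}\label{eq:tail}
\Prb(Y_i>v)\le\frac{r_i}{w_iv}\le\frac{R}{kv}\qquad\text{for all }i\text{ and }v>0.
\end{equation}

\paragraph{Drawing relative values at random.}
Let $Z_1,\dots,Z_k$ be independent, with $\Prb(Z_i\ge v)=v^{-2}$ for $v\ge1$. Thus $Z_i\ge1$ and $\E[Z_i]=2$. For $p,z>0$, define
\[
\varphi(p,z):=\Prb\bigl(\tilde s(zZ)>p\bigr),\qquad\tau_p:=\inf\{z>0:\varphi(p,z)\ge\tfrac12\},
\]
with $\inf\emptyset=\infty$. The function $\varphi$ is non-decreasing in $z$, so $\int_0^\infty\varphi(p,z)z^{-2}dz\ge1/(2\tau_p)$. Applying Lemma~\ref{lem:ray} to the random direction $d=(w_iZ_i)_i$ and using Tonelli's theorem gives
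\begin{equation}\label{eq:budget}
\int_0^\infty\frac{dp}{\tau_p}
\le2\,\E\int_0^\infty\frac{\tilde s(zZ)}{z^2}\,dz
\le2\,\E\sum_iw_iZ_i=8k.
\end{equation}

\paragraph{Comparing the buyer with the random direction.}
The next lemma says that if the random direction is unlikely to pay more than $p$ at scale $z$, then the actual buyer is unlikely to do so as well. It is the source of the logarithm.

\begin{lemma}\label{lem:compare}
If $\varphi(p,z)<\frac12$, then $\Prb(\tilde s(Y)>p)\le\dfrac{9R}{z\ln k}$.
\end{lemma}

Letting $z$ increase to $\tau_p$ and using \eqref{eq:budget}, we obtain
\[
\E[s(X)]=\int_0^\infty\Prb(\tilde s(Y)>p)\,dp\le\frac{9R}{\ln k}\int_0^\infty\frac{dp}{\tau_p}\le\frac{72k}{\ln k}\,R.
\]
This proves part~(i).

\paragraph{Choosing the blocks.}
For part~(ii), set
\[
a:=\lceil\tfrac18\log_2k\rceil,\qquad\sigma:=8a,\qquad n:=\sigma\lfloor k/\sigma\rfloor,\qquad\kappa:=\lfloor n/64\rfloor.
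\]
Suppose that $k$ is large enough that $\kappa\ge a$, and fix an integer $T$ with $1\le T\le\kappa/a$. I use a set $G$ of $n$ goods. The other goods have value zero and are never allocated.

\begin{lemma}\label{lem:blocks}
There are partitions $\mathcal P_1,\dots,\mathcal P_T$ of $G$ into blocks of size $\sigma$ with the following property. For every $B\subseteq G$ with $|B|\le n/16$, the number of pairs $(t,S)$ with $S\in\mathcal P_t$ and $S\subseteq B$ is at most $4|B|/\sigma$.
\end{lemma}

\paragraph{Constructing a rank function.}
Add to $G$ a disjoint set $D=\{e_1,\dots,e_T\}$ of auxiliary \emph{tags}. I construct a rank function in which the tags are independent and every block of $\mathcal P_t$ spans the tag $e_t$. For $W\subseteq G\cup D$, let
\[
\delta(W):=|W\cap G|+a\,|W\cap D|-a\,\#\{(t,S):S\in\mathcal P_t,\ S\cup\{e_t\}\subseteq W\}.
\]
Call $W$ \emph{small} if $|W\cap G|\le n/16$, and define
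\[
F(V):=\min\Bigl\{\kappa,\ \min\{\delta(W):W\supseteq V,\ W\text{ small}\}\Bigr\},
\]
where the inner minimum is $\infty$ if there is no such $W$.

\begin{lemma}\label{lem:rank}
The function $F$ is integer-valued, non-decreasing and submodular. Moreover, for every $E\subseteq D$:
\begin{enumerate}
\item[(a)] $F(E)=a|E|$;
\item[(b)] $F(E\cup\{i\})\le F(E)+1$ for every $i\in G$;
\item[(c)] $F(S\cup E\cup\{e_t\})=F(S\cup E)$ for every $t$ and every $S\in\mathcal P_t$.
\end{enumerate}
\end{lemma}

\paragraph{From ranks to a monotone ladder.}
For $t=0,\dots,T$, let $D_t:=\{e_{t+1},\dots,e_T\}$ and
\[
f_t(A):=F(A\cup D_t)-F(D_t),\qquad A\subseteq G.
\]
By Lemma~\ref{lem:rank}, $f_t$ is integer-valued, non-decreasing and submodular, vanishes on the empty set, and is at most one on singletons. It is therefore the rank function of a matroid, whose independent sets are the sets $I$ with $f_t(I)=|I|$. Let $K_t$ consist of their indicator vectors. The greedy algorithm finds an independent set of maximum weight \citep{Edm}, which means that
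\begin{equation}\label{eq:greedy}
h_t(x)=\int_0^\infty f_t(\{i\in G:x_i>v\})\,dv\qquad\text{for all }x\in\R^k_+.
\end{equation}
Since $D_{t-1}=D_t\cup\{e_t\}$, property~(a) gives
\[
f_t(A)-f_{t-1}(A)=a-\bigl[F(A\cup D_t\cup\{e_t\})-F(A\cup D_t)\bigr].
\]
By submodularity, the right-hand side is non-decreasing in $A$. It vanishes at $A=\emptyset$, so $f_t\ge f_{t-1}$ and $K_{t-1}\subseteq K_t$. By \eqref{eq:greedy}, the sets $K_t$ form a monotone ladder. Finally, property~(c) gives
\begin{equation}\label{eq:increment}
h_t(\mathbf 1_S)-h_{t-1}(\mathbf 1_S)=a\qquad\text{for every }S\in\mathcal P_t.
\end{equation}

\paragraph{Computing revenue.}
Let $\Theta_t:=\mathbf 1_S/\sigma$ for a uniformly random block $S\in\mathcal P_t$. By \eqref{eq:increment}, Lemma~\ref{lem:ladder} applies with $\gamma_t=1/8$. It yields a distribution $X$ with $\BRev(X)\le1$ and a deterministic monotonic mechanism that earns at least $T/16$.

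The positive values of a good $i\in G$ are the numbers $2^{t-1}/\sigma$. Each partition covers $i$ exactly once, so
\[
\Prb\Bigl(X_i\ge\frac{2^{t-1}}\sigma\Bigr)=\frac\sigma n\sum_{j=t}^T2^{-j}\le\frac\sigma n\,2^{1-t}.
\]
Thus, no price for good $i$ earns more than $1/n$, and $\SRev(X)\le1$. Taking $T=\lfloor\kappa/a\rfloor$, which is of order $k/\ln k$, proves part~(ii) whenever $\kappa\ge a$. Only finitely many $k$ remain. For those, take $X$ constant, sell separately, and reduce $c$ if necessary. \qed

\paragraph{Relation to known techniques.}
A block of $\mathcal P_t$ plays the role of a set of queries that recovers the $t$-th symbol in a locally decodable code. The proof of part~(i) adapts the random-sampling argument that \citet{KT} use to bound the length of such codes. Here, the random set is replaced by a heavy-tailed random direction, which handles values of different magnitudes, and the entropy bound is replaced by Lemma~\ref{lem:ray}. Part~(ii) needs only an abstract rank function, and not an actual code. The function $\delta$ is a predimension in the style of \citet{Hru}, and truncating it with the help of an expansion property follows \citet{BH}. Obtaining related matroids by contracting auxiliary elements is standard \citep{Oxl}. Lastly, the proof of Proposition~\ref{prop:height} measures a menu from a distance, as \citet{Dud} does when approximating convex bodies.

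\appendix

\section{Omitted proofs from Section \ref{sec:abs}}

\subsection{Proof of Lemma \ref{lem:ladder}}

The positive values of $\|X\|_1$ are the numbers $2^{t-1}$, and $\Prb(\|X\|_1\ge2^{t-1})\le2^{1-t}$. Hence $\BRev(X)\le1$. If $x=2^{t-1}\Theta_t$ and $j<t$, then almost surely
\[
h_t(x)-h_j(x)\ge h_t(x)-h_{t-1}(x)\ge2^{t-1}\gamma_t=p_t\ge p_t-p_j.
\]
The buyer's rung is therefore at least $t$, and he pays at least $p_t$. Revenue is at least $\sum_t2^{-t}p_t=\frac12\sum_t\gamma_t$.

Now suppose that the ladder is monotone, that $x\le y$, and that $x$ is assigned rung $t$. For every $j<t$, the function $h_t-h_j$ is a sum of increments, so
\[
h_t(y)-h_j(y)\ge h_t(x)-h_j(x)\ge p_t-p_j.
\]
Thus $y$ is assigned a rung of at least $t$ and pays at least as much as $x$. \qed

\subsection{Proof of Lemma \ref{lem:classes}}

The allocation chosen by $x$ belongs to $K_{\ell+1}$, so his utility is at most $h_{\ell+1}(x)-2^\ell$. He could instead pick any option priced below $2^{\ell-1}$, so his utility is at least $h_{\ell-1}(x)-2^{\ell-1}$. Comparing the two bounds gives the claim. \qed

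\subsection{Proof of Lemma \ref{lem:ray}}

Let $U(z):=zd\cdot q(zd)-s(zd)$. By (IC), $U$ is convex and Lipschitz, with $U'(z)=d\cdot q(zd)$ almost everywhere. Hence the derivative of $U(z)/z$ is $s(zd)/z^2$ almost everywhere, and for $0<z_1<z_2$,
\[
\int_{z_1}^{z_2}\frac{s(zd)}{z^2}\,dz=\frac{U(z_2)}{z_2}-\frac{U(z_1)}{z_1}.
\]
Since (IR) and $s\ge0$ give $0\le U(z)\le z\|d\|_1$, the right-hand side is at most $\|d\|_1$. Now let $z_1\downarrow0$ and $z_2\uparrow\infty$. \qed

\section{Omitted proofs from Section \ref{sec:mon}}

\subsection{Proof of Corollary \ref{cor:mon}}

Let $r_i$ be the revenue from selling good $i$ alone. On the stated domain,
\[
\E[X_i]=\Prb(X_i\ge1)+\int_1^H\Prb(X_i>v)\,dv\le(1+\ln H)\,r_i.
\]
By (IR), revenue is at most $\sum_i\E[X_i]$. Together with Theorem~\ref{thm:mon}(i), this gives the upper bound.

For the lower bound, use the construction of Section~\ref{sec:proof} with
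\[
T=\min\bigl\{\lfloor\kappa/a\rfloor,\ 1+\lfloor\log_2H\rfloor\bigr\},
\]
and multiply all values and prices by $\sigma$. The positive values then lie in $[1,2^{T-1}]\subseteq[1,H]$, and the ratio is at least $T/16$. For the finitely many $k$ with $\kappa<a$, it suffices that the ratio is at least one. \qed

\subsection{Proof of Proposition \ref{prop:sym}}

Assume that $R:=\SRev(X)<\infty$. Write $X_{(1)}\ge\dots\ge X_{(k)}$ for the ordered values and $N(v):=\#\{i:X_i\ge v\}$, so that $\E[N(v)]\le R/v$. I first show that, for integers $0\le b\le b'\le k$ and every $p>0$,
\begin{equation}\label{eq:order}
\Prb\Bigl(\sum_{b<i\le b'}X_{(i)}\ge p\Bigr)\le\frac{6RL}{p},\qquad\text{where }L:=\ln\frac{b'+1}{b+1}.
\end{equation}
This is trivial if $b'=b$. If $b<b'\le2b+1$, the event implies $N(p/(b'-b))\ge b+1$. By Markov's inequality, its probability is at most $Ru/p$, where $u:=(b'-b)/(b+1)\le1$. Since $u\le2\ln(1+u)=2L$, the claim follows.

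Suppose instead that $b'>2b+1$, so that $L\ge\ln2$. Let $v_1:=p/(2b')$ and $v_2:=p/(b+1)$. We have
\[
\sum_{b<i\le b'}X_{(i)}=\int_0^\infty\bigl(\min\{N(v),b'\}-b\bigr)_+\,dv,
\]
and the integral over $[0,v_1]$ is at most $p/2$. The event therefore implies that either $N(v_2)\ge b+1$ or $\int_{v_1}^{v_2}N(v)\,dv\ge p/2$. By Markov's inequality, its probability is at most
\[
\frac Rp+\frac{2R}p\ln\frac{2b'}{b+1}\le\frac Rp\,(1+2\ln2+2L)\le\frac{6RL}p.
\]
This proves \eqref{eq:order}.

Let $j_\ell$ be the largest size offered at a price below $2^\ell$. In the notation of Lemma~\ref{lem:classes}, $h_\ell(x)$ is the sum of the $j_\ell$ largest coordinates of $x$. By that lemma and \eqref{eq:order}, payments in $[2^\ell,2^{\ell+1})$ contribute at most
\[
2^{\ell+1}\cdot\frac{6R}{2^{\ell-1}}\,\ln\frac{j_{\ell+1}+1}{j_{\ell-1}+1}
\]
to revenue. The logarithms telescope, and their sum over $\ell$ is at most $2\ln(k+1)$. Revenue is thus at most $48R\ln(k+1)$. \qed

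\section{Omitted proofs from Section \ref{sec:menu}}

\subsection{Proof of Proposition \ref{prop:height}}

\paragraph{Upper bound.}
Let $\Omega:=\{z\in\R^k:\|z\|_1\le4k\}$, whose volume is $(8k)^k/k!\le(8e)^k$. Using Euclidean distance, define
\[
\Psi(K):=\int_\Omega\dist(z,K)^2\,dz.
\]
Since every menu contains $0$, we have $0\le\Psi(K)\le16k^2(8e)^k$.

Fix a rung $t$ with height $g=g_t>0$. Let $\theta\in\Gamma$ attain this height, and let $q\in K_t$ maximize $\theta\cdot q$. Consider the cylinder of points
\[
z=q+\lambda\theta+\xi,\qquad\lambda\in[k,2k],\quad\xi\perp\theta,\quad\|\xi\|_2^2\le kg.
\]
It lies in $\Omega$, because $\|q\|_1\le k$, $\|\lambda\theta\|_1\le2k$ and $\|\xi\|_1\le\sqrt k\,\|\xi\|_2\le k$. Its length is $k\|\theta\|_2\ge1$, and its base contains a $(k-1)$-dimensional cube of side $\sqrt g$. Its volume is therefore at least $g^{(k-1)/2}$.

For every $z$ in the cylinder,
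\[
\dist(z,K_t)^2\le\lambda^2\|\theta\|_2^2+\|\xi\|_2^2,
\qquad
\dist(z,K_{t-1})\ge\frac{\theta\cdot z-h_{t-1}(\theta)}{\|\theta\|_2}=\lambda\|\theta\|_2+\frac g{\|\theta\|_2}.
\]
The squared distance thus falls by at least $2\lambda g-\|\xi\|_2^2\ge kg$ on the cylinder, and it rises nowhere. Hence $\Psi(K_{t-1})-\Psi(K_t)\ge k\,g_t^{(k+1)/2}$. Summing over $t$ gives
\[
\sum_tg_t^{(k+1)/2}\le16k(8e)^k\le32^{k+1}.
\]
By H\"older's inequality, $\sum_tg_t\le32^2\,T^{1-2/(k+1)}$, as claimed.

\paragraph{Lower bound.}
Let $d:=k-1$ and $N:=\lceil T^{1/(k+1)}\rceil$. Let $\mathcal N$ be a maximal subset of $[0,1]^d$ whose points are at distance at least $\sqrt d/(5N)$ from each other. Balls of this radius around its points cover the cube, and each has volume at most $(\sqrt{2\pi e}/(5N))^d\le N^{-d}$. Hence $|\mathcal N|\ge N^d$. For $y\in\mathcal N$ and $j=1,\dots,N^2$, define
\[
q(y,j):=\Bigl(y,\ \frac12+\frac j{2N^2}-\frac{\|y\|_2^2}{2d}\Bigr)\in[0,1]^k,
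\qquad
v(y):=\Bigl(\frac yd,\ 1\Bigr).
\]
There are at least $N^{k+1}\ge T$ such allocations. List them in non-decreasing order of $j$, and let $K_t$ consist of $0$ and the first $t$ of them.

If $(y',j')$ precedes $(y,j)$ in the list, then
\[
v(y)\cdot\bigl(q(y,j)-q(y',j')\bigr)=\frac{j-j'}{2N^2}+\frac{\|y-y'\|_2^2}{2d}\ge\frac1{50N^2}.
\]
Also, $v(y)\cdot q(y,j)\ge1/2$. Since $\|v(y)\|_1\le2$, every rung has height at least $1/(100N^2)$. The claim follows from $N\le2T^{1/(k+1)}$. \qed

\subsection{Proof of Theorem \ref{thm:menu}}

For the lower bound, apply Lemma~\ref{lem:ladder} to the second ladder of Proposition~\ref{prop:height}, with $T=m$ and $\gamma_t=m^{-2/(k+1)}/400$. Take $\Theta_t$ to be a point of $\Gamma$ that attains $g_t$. Revenue is at least $m^{(k-1)/(k+1)}/800$, while $\BRev(X)\le1$. Prices are strictly increasing, so a buyer assigned rung $t\ge1$ takes the one allocation in $K_t\setminus K_{t-1}$. The menu size is therefore at most $m$.

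For the upper bound, fix any mechanism, add $(0,0)$ to its options, and form the sets $K_\ell$ of Lemma~\ref{lem:classes}. Let $g_\ell:=\max_\Gamma(h_\ell-h_{\ell-1})$. A type $x$ whose payment lies in $[2^\ell,2^{\ell+1})$ satisfies $\|x\|_1(g_\ell+g_{\ell+1})\ge2^{\ell-1}$. By the definition of $\BRev$, such types have probability at most $2^{1-\ell}(g_\ell+g_{\ell+1})\BRev(X)$. Consequently,
\begin{equation}\label{eq:class}
\E\bigl[s(X)\,\mathbf 1\{2^\ell\le s(X)<2^{\ell+1}\}\bigr]\le4(g_\ell+g_{\ell+1})\,\BRev(X).
\end{equation}
If the menu size is at most $m$, then $K_\ell\ne K_{\ell-1}$ for at most $m$ values of $\ell$. Summing \eqref{eq:class} over $\ell$ and applying Proposition~\ref{prop:height} to these rungs bounds revenue by $8\cdot1024\,m^{(k-1)/(k+1)}\BRev(X)$. \qed

\subsection{Proof of Corollary \ref{cor:menu}}

Let $J:=\lfloor\log_2H\rfloor$. The distribution constructed above for $m=J+1$ has $\|X\|_1\in\{0\}\cup[1,2^J]$, which gives the lower bound.

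For the upper bound, (IR) implies that type $0$ pays nothing and that no type in the domain pays more than $H$. Payments below $1$ contribute at most $\Prb(\|X\|_1\ge1)\le\BRev(X)$. Summing \eqref{eq:class} over $\ell=0,\dots,J$ involves only $J+2$ rungs, so Proposition~\ref{prop:height} gives
\[
\Rev(X)\le\bigl(1+8192\,(J+2)^{\frac{k-1}{k+1}}\bigr)\BRev(X).\tag*{\qed}
\]

\section{Omitted proofs from Section \ref{sec:proof}}

\subsection{Proof of Lemma \ref{lem:compare}}

For $y\in\R^k_+$, define
\[
\Lambda(y):=\sum_{i:\,y_i>z/2}\ln\frac{2y_i}z,\qquad A(y):=\{i:y_i>z\}.
\]
By \eqref{eq:tail},
\[
\E[\Lambda(Y)]=\sum_i\int_{z/2}^\infty\Prb(Y_i>v)\,\frac{dv}v\le\frac{2R}z.
\]
Markov's inequality then gives
\begin{equation}\label{eq:large}
\Prb\bigl(\Lambda(Y)>\tfrac14\ln k\bigr)\le\frac{8R}{z\ln k}.
\end{equation}
It remains to bound the probability that $Y$ belongs to
\[
\mathcal Y:=\{y:\tilde s(y)>p\text{ and }\Lambda(y)\le\tfrac14\ln k\}.
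\]

Fix $y\in\mathcal Y$. Each $i\in A(y)$ contributes at least $\ln2$ to $\Lambda(y)$, so $|A(y)|\le\ln k/(4\ln2)$. Since $Z_i\ge1$ for all $i$, the event $\{y\le zZ\}$ depends only on the $Z_i$ with $i\in A(y)$. Its probability is
\[
\prod_{i\in A(y)}(z/y_i)^2\ge e^{-2\Lambda(y)}\ge k^{-1/2}.
\]
On this event, monotonicity gives $\tilde s(zZ)>p$. In particular, $A(y)$ is nonempty, as otherwise $\varphi(p,z)=1$.

Choose a maximal collection $y^1,\dots,y^N\in\mathcal Y$ for which the sets $A(y^j)$ are pairwise disjoint. The events $\{y^j\le zZ\}$ are independent, so
\[
\tfrac12>\varphi(p,z)\ge1-(1-k^{-1/2})^N\ge1-e^{-N/\sqrt k}.
\]
Thus $N<\sqrt k\ln2$, and the set $I:=\bigcup_jA(y^j)$ has at most $\frac14\sqrt k\ln k$ elements. By maximality, every $y\in\mathcal Y$ has $y_i>z$ for some $i\in I$. Using \eqref{eq:tail} again,
\[
\Prb(Y\in\mathcal Y)\le|I|\,\frac R{kz}\le\frac{R\ln k}{4z\sqrt k}\le\frac R{z\ln k},
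\]
where the last step uses $(\ln k)^2\le4\sqrt k$. Adding \eqref{eq:large} completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:blocks}}

Draw the $T$ partitions independently and uniformly, with the blocks of each partition numbered. There are at most $n^2$ numbered blocks in total. Fix a set $B$ of size $u$, where $1\le u\le n/16$, and let $j:=\lfloor4u/\sigma\rfloor+1$.

The union of $r$ given blocks of one partition is a uniformly random set of $r\sigma$ goods, so it lies in $B$ with probability at most $(u/n)^{r\sigma}$. By independence across partitions, any $j$ given blocks all lie in $B$ with probability at most $(u/n)^{j\sigma}$. Since $j\sigma\ge4u$, $u/n\le1/16$ and $\sigma\ge\log_2n$,
\[
(u/n)^{j\sigma}\le(u/n)^{2u}\,16^{-j\sigma/2}\le(u/n)^{2u}\,n^{-2j}.
\]
There are at most $(en/u)^u$ choices of $B$ and at most $n^{2j}$ choices of the blocks. The property therefore fails for some set of size $u$ with probability at most $(eu/n)^u\le(e/16)^u$. These bounds sum to less than one over $u\ge1$, so suitable partitions exist. \qed

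\subsection{Proof of Lemma \ref{lem:rank}}

For every fixed set $Q$, the function $W\mapsto\mathbf 1\{Q\subseteq W\}$ is supermodular. Hence $\delta$ is submodular. By Lemma~\ref{lem:blocks} and $\sigma=8a$, every small $W$ satisfies
\begin{equation}\label{eq:delta}
\delta(W)\ge\tfrac12|W\cap G|+a\,|W\cap D|.
\end{equation}

By definition, $F$ is integer-valued and non-decreasing. To prove submodularity, fix $V$ and $V'$. If $F(V)=\kappa$, then $F(V\cup V')\le F(V)$ and $F(V\cap V')\le F(V')$, which gives the required inequality. The case $F(V')=\kappa$ is symmetric.

Otherwise, let $W$ and $W'$ be small sets that attain $F(V)$ and $F(V')$. By \eqref{eq:delta}, each contains fewer than $2\kappa\le n/32$ goods. Thus $W\cup W'$ and $W\cap W'$ are both small, and
\[
F(V\cup V')+F(V\cap V')\le\delta(W\cup W')+\delta(W\cap W')\le\delta(W)+\delta(W')=F(V)+F(V').
\]

For (a), the choice $W=E$ gives $F(E)\le a|E|$. The reverse inequality follows from \eqref{eq:delta} and $a|E|\le aT\le\kappa$.

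For (b), the set $W=E\cup\{i\}$ is small because $n\ge64$, and $\delta(W)\le1+a|E|$.

For (c), there is nothing to prove if $F(S\cup E)=\kappa$. Otherwise, let $W\supseteq S\cup E$ be a small set that attains $F(S\cup E)$. If $e_t\notin W$, then adding $e_t$ keeps $W$ small. It raises the second term of $\delta$ by $a$, and it raises the subtracted term by at least $a$, since $S\subseteq W$. Hence $F(S\cup E\cup\{e_t\})\le F(S\cup E)$. The reverse inequality holds because $F$ is non-decreasing. \qed

\end{document}
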